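\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}{Open problem}

\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\pair}[2]{\left\langle #1,#2\right\rangle}
\newcommand{\inner}[2]{\left(#1\,|\,#2\right)}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Bcal}{\mathcal{B}}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\N}{\mathfrak{N}}
\newcommand{\VN}{\mathit{VN}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\supp}{supp}
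\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Characterisations of Fourier algebras]{A short proof of the Lau--Pham characterisations of Fourier algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Building on work of Rieffel and of Walter, Lau and Pham characterised the Fourier algebras of locally compact groups among the Tauberian $F$-algebras, first by a norm inequality for translations and then by the existence of a transitive dual semigroup. We give short proofs of both theorems. The proofs also show that one hypothesis, that the algebra approximately contains a nontrivial real function, is redundant. Along the way we answer a question of Lau and Pham: for every locally compact group $G$, the only closed translation-invariant Tauberian subalgebra of $A(G)$ with spectrum $G$ is $A(G)$ itself.
\end{abstract}

\maketitle

\section{Introduction}

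\noindent In \cite{LP}, A.~T.-M.~Lau and H.~L.~Pham determine which $F$-algebras are isometrically isomorphic to the Fourier algebra $A(G)$ of a locally compact group, continuing the work of M.~Rieffel \cite{Rieffel} on abelian groups and of M.~Walter \cite{Walter} on general ones. Their main theorem \cite[Theorem 4.1]{LP} concerns a Tauberian algebra of functions on a group whose left translations obey a norm inequality. From it, and from a structure theory for the isometries that satisfy an inequality of Walter, they derive a characterisation by dual semigroups \cite[Theorem 5.14]{LP}. Both statements assume that the algebra ``approximately contains'' a nontrivial real function \cite[Definition 2.2]{LP}. We prove them here, without that assumption, as Theorems \ref{main} and \ref{dual}. No result of \cite{LP} is used in the proofs.

The original proof of the main theorem, which is the only one known to us, has two halves. One half realises the given algebra as an invariant subalgebra $A$ of some $A(G)$, and the other shows that $A=A(G)$. The latter treats compact groups through their representation theory, and reduces to that case by means of the assumed real function, Herz's restriction theorem, and an extreme-point argument in the style of Bishop's theorem.

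In \S\ref{subalgebras} we replace all of this by the study of a single formula. For compactly supported $f,g\in A$, the function
\[
	h_{f,g}(s):=\int_G f(st)g(t)\dd t
\]
lies in $A$ \emph{together with its complex conjugate}. Thus $A$ supplies its own real functions, and the ordinary Stone--Weierstrass theorem suffices. To see that the $h_{f,g}$ do not all vanish, we average an inclusion--exclusion identity over a random discrete subset of $G$. The outcome, Theorem \ref{whole}, solves Open problem 1 of \cite{LP}. It was known for abelian groups \cite[\S6]{Rieffel} and for groups with compact identity component \cite[\S3]{LP}. For uniform algebras on compact groups, see \cite[Theorem 6]{Gichev}.

The other half is carried out in \S\ref{characterisations}. We keep the idea of Lau and Pham of applying the Vidav--Palmer theorem to the span of the translations. After that, a second-order expansion of $\ee^{\ii th}$ and a density argument take the place of Kadison's theorem on isometries, his generalised Schwarz inequality, and St{\o}rmer's results on Jordan homomorphisms. In \S\ref{isometries} we reach the second characterisation without any structure theory, by observing that Walter's inequality makes certain orbits span Hilbert spaces.

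\section{Preliminaries}

\noindent An \emph{$F$-algebra} is a Banach algebra $A$ whose dual $A'$ is a W$^*$-algebra in such a way that the identity $1$ of $A'$ belongs to the set $\sigma(A)$ of characters of $A$; see \cite{LP18} for an account of this class. Positivity and the adjoint $f\mapsto f^*$ in $A$ are those of normal functionals on $A'$. We write $T'$ for the transpose of an operator $T$, and $\cong$ for isometric algebra isomorphism.

A Banach algebra $A$ that is a subalgebra of $\C(\Omega)$, for a topological space $\Omega$, is a \emph{Tauberian subalgebra} of $\C(\Omega)$ if the ideal $A_c$ of its compactly supported members is dense. A commutative semisimple Banach algebra is \emph{Tauberian} if this holds for its Gelfand representation on $\sigma(A)$.

The identity of a group is denoted by $e$, and $(L_sf)(t):=f(st)$, $(R_sf)(t):=f(ts)$. \emph{Translation-invariant} means invariant on both sides. Let $G$ be a locally compact group, with left Haar measure $\mathrm{d}t$ and left regular representation $\lambda$, and let $G_d$ be its underlying discrete group. We take the following from Eymard \cite{Eymard}.
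\begin{itemize}
\item The Fourier--Stieltjes algebra $B(G)=\C^*(G)'$ consists of the continuous members of $B(G_d)$, with the same norm, and $A(G)$ is the closure of $B(G)\cap\C_c(G)$ in $B(G)$.
\item The map $(\xi,\zeta)\mapsto\inner{\lambda(\cdot)\xi}{\zeta}$ takes $L^2(G)\times L^2(G)$ contractively onto $A(G)$. In particular, $t\mapsto R_tf$ is norm continuous for each $f\in A(G)$.
\item $A(G)'=\VN(G)$, and the adjoint in $A(G)$ is $f^*(s)=\overline{f(s^{-1})}$.
\end{itemize}

Besides elementary operator algebra theory, we use these textbook results.
\begin{itemize}
\item (\v{S}ilov) A nonzero commutative semisimple Banach algebra with compact spectrum is unital. This is a case of the idempotent theorem \cite[Theorem 2.4.33]{Dales}.
\item (Vidav--Palmer) Call an element $h$ of a unital Banach algebra \emph{hermitian} if $\omega(h)$ is real for all functionals $\omega$ with $\norm{\omega}=\omega(1)=1$. If the hermitian elements span the algebra, then it is a C$^*$-algebra in the given norm \cite[Theorem 38.14]{BD}.
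\item (Kaplansky) Bounded continuous functions on $\mathbb R$ act strongly continuously on the bounded self-adjoint operators on a Hilbert space \cite[\S4.3]{Murphy}.
\item (Russo--Dye) The unit ball of a unital C$^*$-algebra is the closed convex hull of its unitaries \cite{RD}.
\item (Kakutani--Kodaira) In a compactly generated locally compact group $G$, every countable intersection of neighbourhoods of $e$ contains a compact normal subgroup $N$ with $G/N$ second countable \cite[Theorem 8.7]{HR}.
\item A second countable locally compact group with left Haar measure $m$ carries a \emph{Poisson process}. This is a random locally finite configuration for which the numbers of points in disjoint Borel sets $E_j$ are independent Poisson variables with means $m(E_j)$. These properties determine its law \cite[Chapter 3]{Last}, which is therefore invariant under left translations. We discard multiplicities and regard the process as a random set.
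\end{itemize}

\section{Invariant subalgebras of Fourier algebras}
\label{subalgebras}

\noindent Throughout this section, $G$ is a locally compact group. Our first lemma is obvious for non-negative functions; the point is that $u$ may be complex-valued. The devices in its proof are familiar in the theory of point processes. The random set is obtained by iterating Mat\'ern's hard-core thinning \cite{Matern}, and the last step is the usual Campbell, or mass transport, computation. See \cite{AM} for invariant point processes on groups.

\begin{lemma}\label{integral}
Let $u\in\C_c(G)$ be equal to $1$ on a neighbourhood of $e$. Then there are $n\ge1$ and $p_1,\ldots,p_n\in G$ such that
\[
	\int_G u(tp_1)\cdots u(tp_n)\dd t\neq0\,.
\]
\end{lemma}
\begin{proof}
We may replace $G$ by the open subgroup generated by $\supp u$. The Kakutani--Kodaira theorem, applied to the neighbourhoods $\set{s\colon\norm{R_su-u}_\infty<1/j}$, then shows that $u$ factors through a second countable quotient by a compact normal subgroup. So we may suppose that $G$ is second countable.

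Choose a symmetric, relatively compact, open neighbourhood $V$ of $e$ with $u=1$ on $V^2$. Let $\Pi_1,\Pi_2,\ldots$ be independent Poisson processes on $G$, and set
\[
	X_0:=\emptyset,\qquad X_j:=X_{j-1}\cup\set{p\in\Pi_j\colon pV\cap(X_{j-1}\cup\Pi_j)=\set{p}}\,.
\]
The random set $X:=\bigcup_jX_j$ has three properties.
\begin{itemize}
\item[(a)] Its law is left-invariant, since the construction commutes with left translations.
\item[(b)] The number of its points in a given compact set is bounded by a constant. Indeed, $q\notin pV$ for distinct $p,q\in X$. So if $W$ is a neighbourhood of $e$ with $W^{-1}W\subseteq V$, each left translate of $W$ contains at most one point of $X$.
\item[(c)] It almost surely meets $V^2$. Indeed, the events that $\Pi_j$ has exactly one point $p$ in $V$ and none in $V^2\setminus V$ are independent and have the same positive probability, so almost surely one of them occurs. For that $j$, either $X_{j-1}$ meets $V^2$ or $p\in X_j$.
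\end{itemize}

Let $X^{(n)}\subseteq G^n$ be the set of $n$-tuples of distinct points of $X$, and let $d$ be the bound in (b) for $\supp u$. By (c), almost surely
\[
	0=\prod_{p\in X}(1-u(p))=1+\sum_{n=1}^d\frac{(-1)^n}{n!}\sum_{\boldsymbol p\in X^{(n)}}u(p_1)\cdots u(p_n)\,.
\]
Hence, for some $n\ge 1$, the inner sum has nonzero expectation. That is, $\int U\dd\mu\neq0$, where $U(\boldsymbol p):=u(p_1)\cdots u(p_n)$ and $\mu(E)$ is the expected cardinality of $X^{(n)}\cap E$. By (a) and (b), the Borel measure $\mu$ on $G^n$ is finite on compact sets and invariant under $\boldsymbol p\mapsto t\boldsymbol p:=(tp_1,\ldots,tp_n)$.

Take $\psi\in\C_c(G)$ with $\int\psi(t^{-1})\dd t=1$, so that $\int\psi(t^{-1}p)\dd t=1$ for all $p\in G$. By Fubini's theorem and the invariance of $\mu$,
\[
	0\neq\int U\dd\mu=\iint U(\boldsymbol p)\psi(t^{-1}p_1)\dd\mu(\boldsymbol p)\dd t
	=\int\psi(p_1)\left(\int_G U(t\boldsymbol p)\dd t\right)\mathrm{d}\mu(\boldsymbol p)\,.
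\]
So the integral in parentheses is nonzero for some $\boldsymbol p$.
\end{proof}

For a closed subalgebra $A$ of $A(G)$, the notation $\sigma(A)=G$ means that point evaluation is a homeomorphism of $G$ onto $\sigma(A)$.

\begin{lemma}\label{square}
Let $A$ be a closed translation-invariant Tauberian subalgebra of $A(G)$ with $\sigma(A)=G$. Then $\int_G f_0^2\neq0$ for some $f_0\in A_c$.
\end{lemma}
\begin{proof}
Choose $f\in A_c$ with $f(e)\neq0$. Set $O:=\set{t\colon f(t)\neq0}$ and $C:=\overline O$, and let $I$ be the closed ideal of those functions in $A$ that vanish on $O$. If $s\notin CC^{-1}$, then $L_{s^{-1}}f$ belongs to $I$ and is nonzero at $s$. So $\sigma(A/I)$, the hull of $I$, is a closed subset of the compact set $CC^{-1}$. Also $A/I$ is semisimple, being an algebra of functions on $O$. By \v{S}ilov's theorem it is unital.

The image of $A_c$ is a dense ideal of $A/I$, and therefore contains the identity. This gives $u\in A_c$ with $u=1$ on $O$. Apply Lemma \ref{integral} to $u^2$, and take $f_0:=(R_{p_1}u)\cdots(R_{p_n}u)$.
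\end{proof}

\begin{theorem}\label{whole}
If $A$ is a closed translation-invariant Tauberian subalgebra of $A(G)$ with $\sigma(A)=G$, then $A=A(G)$.
\end{theorem}
\begin{proof}
The annihilator of $A$ is a weak$^*$-closed ideal of $\VN(G)$, hence self-adjoint, and so $A^*=A$. Set $B:=\set{b\in A\colon\overline b\in A}$, a translation-invariant algebra that is closed under conjugation. For $f,g\in A_c$, consider
\begin{equation}\label{h}
	h_{f,g}(s):=\int_Gf(st)g(t)\dd t=\inner{\lambda(s)g}{\overline f}\qquad(s\in G)\,.
\end{equation}
This function is the Bochner integral $\int g(t)R_tf\dd t$, so it lies in $A$. Since $h_{f,g}(s)=h_{g,f}(s^{-1})$, its conjugate is $(h_{g,f})^*\in A$. Thus $h_{f,g}\in B$. In particular, by Lemma \ref{square}, $B$ contains a compactly supported function $b_0:=h_{f_0,f_0}$ with $b_0(e)\neq0$.

Set $K:=\set{k\in G\colon b(k)=b(e)\ (b\in B)}$. Since $B$ is translation-invariant, $K$ is a closed normal subgroup, and $B$ is an algebra of functions on $G/K$ that separates points and has no common zero. As $K\subseteq\supp b_0$, the group $K$ is compact. By the Stone--Weierstrass theorem, $B$ is uniformly dense in $\C_0(G/K)$.

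We \emph{claim} that $K=\set e$. Write $(P\phi)(t):=\int_K\phi(kt)\dd k$, where $\mathrm{d}k$ is the normalised Haar measure of $K$. Then $\int_G\phi\psi=\int_G(P\phi)\psi$ whenever $\phi\in\C_c(G)$ and $\psi\in\C(G/K)$. Take $f,g\in A_c$ and $b\in B$. Since $h_{f,gb}\in B$ is constant on $K$,
\[
	\int_GP(fg)\,b=h_{f,gb}(e)=\int_Kh_{f,gb}(k)\dd k=\int_G(Pf)\,g\,b=\int_G(Pf)(Pg)\,b\,.
\]
The function $P(fg)-(Pf)(Pg)$ lies in $\C_c(G/K)$, so the density of $B$ forces it to be zero. Hence the bounded functional $\chi:f\mapsto(Pf)(e)$ is multiplicative on $A_c$, and thus on $A$. Also $\chi(b_0)\neq0$, so $\chi$ is the evaluation at some $s\in G$. For $k\in K$ we have $\chi\circ L_k=\chi$, which means that $ks=s$. This proves the claim.

It follows that $A$ is uniformly dense in $\C_0(G)$. If $\xi\in L^2(G)$ is orthogonal to $A_c$ and $f\in A_c$, then $f\overline\xi\in L^1(G)$ annihilates $A$, and so is zero. As $A_c$ has no common zero, $\xi$ vanishes almost everywhere on each compact set, so $\xi=0$. Thus $A_c$ is dense in $L^2(G)$. By \eqref{h}, the functions $h_{f,g}\in A$ are then dense in $A(G)$.
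\end{proof}

\begin{remark}
The multiplicativity of $\chi$ is a relative form of a known fact about compact groups: Haar measure is multiplicative on every antisymmetric invariant uniform algebra (see \cite[\S4]{Gichev} and the references there). The passage from density in $L^2(G)$ to density in $A(G)$ is due to Walter \cite[p.~157]{Walter}, and is also used in \cite[Lemma 3.3]{LP}.
\end{remark}

\section{Characterisations of Fourier algebras}
\label{characterisations}

\noindent For an $F$-algebra $A$, define a contraction on the algebra of bounded operators on $A$ by
\[
	\iota:\Bcal(A)\to A',\qquad\iota(T):=T'1\,.
\]
By a \emph{C$^*$-algebra on $A$} we mean a closed subalgebra of $\Bcal(A)$ that contains $\id_A$ and is a C$^*$-algebra for the operator norm and some involution.

The first part of the next proof is a form of the classical fact that unital linear maps preserving unitaries are Jordan homomorphisms (cf.\ \cite{RD}). The second follows the usual proof of Kaplansky's density theorem for unitaries.

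\begin{lemma}\label{norming}
Let $A$ be an $F$-algebra, and let $\N$ be a C$^*$-algebra on $A$ such that $\iota(\N)$ is weak$^*$-dense in $A'$. Then $\iota:\N\to A'$ is positive, and $f\mapsto\pair{\iota(\cdot)}{f}$ is an isometry of $A$ into $\N'$.
\end{lemma}
\begin{proof}
A unital contraction between C$^*$-algebras is positive, and so preserves adjoints. Let $h\in\N$ be self-adjoint. For real $t$, the operator $\ee^{\ii th}$ is a surjective isometry of $A$, so its transpose preserves the extreme points of the unit ball of $A'$. Therefore
\[
	v_t:=\iota(\ee^{\ii th})=1+\ii t\,\iota(h)-\tfrac12t^2\iota(h^2)+O(t^3)
\]
is an extreme point, and hence a partial isometry \cite[\S I.10]{Takesaki}. For small $t$ it is invertible, and thus unitary. The coefficient of $t^2$ in $v_t^*v_t=1$ gives $\iota(h^2)=\iota(h)^2$. By polarisation, $\iota$ preserves $hk+kh$ for self-adjoint $h,k$. So it preserves all powers of $h$, and $\iota(\ee^{\ii h})=\ee^{\ii\iota(h)}$.

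Represent $A'$ as a von Neumann algebra, and write a given unitary $w\in A'$ as $\ee^{\ii a}$ with $a=a^*\in A'$. A convex set has the same closure in the weak and strong operator topologies, so there is a net of self-adjoint $h_j\in\N$ with $\iota(h_j)\to a$ strongly. Then $\iota(\ee^{\ii h_j})=\ee^{\ii\iota(h_j)}\to w$ strongly and boundedly, hence in the weak$^*$-topology. Thus $\abs{\pair wf}\le\norm{\pair{\iota(\cdot)}f}_{\N'}$ for $f\in A$. By the Russo--Dye theorem, the supremum of the left-hand side over $w$ is $\norm f$. The reverse inequality holds because $\iota$ is contractive.
\end{proof}

Both characterisations will be deduced from the following statement.

\begin{proposition}\label{core}
Let $A$ be a commutative semisimple Tauberian $F$-algebra, and let $G$ be a group of isometric automorphisms of $A$. Suppose that:
\begin{enumerate}
\item $\iota$ maps $G$ bijectively onto $\sigma(A)$;
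\item the closed linear span $\N$ of $G$ is a C$^*$-algebra on $A$.
\end{enumerate}
Then $G$ is a locally compact group in the topology carried over from $\sigma(A)$, and $A\cong A(G)$.
\end{proposition}
\begin{proof}
Using (i) and the Gelfand transform, regard $A$ as a Tauberian algebra of functions on the locally compact space $G$, so that $f(s)=\pair{\iota(s)}f=\pair1{sf}$. Then $R_tf=tf\in A$ for $t\in G$.

Each $s\in G$ is unitary in $\N$, since $\norm s=\norm{s^{-1}}=1$. So $\N$ is a quotient of $\C^*(G_d)$, and restriction to $G$ embeds $\N'$ isometrically in $B(G_d)$. By semisimplicity, $\sigma(A)$ spans a weak$^*$-dense subspace of $A'$, and Lemma \ref{norming} applies. It shows that $A$ is isometrically a closed subalgebra of $B(G_d)$, that its positive elements are positive definite functions, and that $f^*(s)=\overline{f(s^{-1})}$. In particular $L_tf=(R_{t^{-1}}f^*)^*\in A$, so $A$ is translation-invariant.

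Let $\pi$ be the direct sum of the cyclic representations $(\pi_f,\xi_f)$ of $G_d$ associated with the positive $f\in A$. The vectors $\pi(t)\xi_f$ form a total set. The nonzero coefficients of $\pi$ between such vectors are the functions $s\mapsto f(r^{-1}st)$, and these span $A$. Hence the topology of $G$, which is the weak topology defined by $A$, is the pull-back under $\pi$ of the weak operator topology on the unitary group. It is therefore a group topology.

Now $A$ is a closed subalgebra of $B(G_d)\cap\C(G)=B(G)$. Since $A_c$ is dense in $A$, we have $A\subseteq A(G)$, and Theorem \ref{whole} gives equality.
\end{proof}

We come to the main theorem. The use of the Vidav--Palmer theorem in the last paragraph of its proof follows \cite{LP}.

\begin{theorem}\label{main}
Let $\Omega$ be a topological space, and let the $F$-algebra $A$ be a Tauberian subalgebra of $\C(\Omega)$. Suppose that:
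\begin{enumerate}
\item each character of $A$ is the evaluation at a point of $\Omega$;
\item $\Omega$ has a group structure for which $L_sA\subseteq A$ for all $s\in\Omega$;
\item if $\alpha_i\in\mathbb C$ and $s_i\in\Omega$ satisfy $\abs{\sum_{i=1}^m\alpha_if(s_i)}\le\norm f$ for all $f\in A$, then $\sum_{i=1}^m\alpha_iL_{s_i}$ is a contraction on $A$.
\end{enumerate}
Then there is a locally compact group $G$ with $A\cong A(G)$.
\end{theorem}
\begin{proof}
Let $\eta(s)$ be the evaluation at $s\in\Omega$. It is nonzero by (ii), as $A\neq\set0$, so $\eta$ is a continuous surjection of $\Omega$ onto $\sigma(A)$. Since $\eta$ takes compact sets to compact sets, the commutative semisimple algebra $A$ is Tauberian. By (iii), each $L_s$ is contractive, so $G:=\set{L_s\colon s\in\Omega}$ is a group of isometric automorphisms of $A$. Let $\N$ be its closed span. We check the two conditions of Proposition \ref{core}.

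We have $L_s'\eta(t)=\eta(st)$, so (iii) says that $\norm T\le\norm{T'\eta(e)}$ for $T\in\N$. Choose $o\in\Omega$ with $\eta(o)=1$. Then
\[
	\norm T=\norm{L_oT}\le\norm{T'L_o'\eta(e)}=\norm{\iota(T)}\le\norm T\qquad(T\in\N)\,.
\]
Thus $\iota$ is isometric on $\N$. As $\iota(L_s)=\eta(so)$, it maps $G$ bijectively onto $\sigma(A)$.

If $f,g\in A$ are positive, then $\norm{fg}\le\norm f\norm g=\pair1{fg}$, so $fg$ is positive. Since the positive elements span $A$, the map $f\mapsto f^*$ is multiplicative. Hence $\sigma(A)$ is self-adjoint in $A'$, and so is its closed span $\iota(\N)$. Thus $\N$ is spanned by those $T$ for which $\iota(T)$ is self-adjoint. Each such $T$ is hermitian: by the Hahn--Banach theorem, every $\omega\in\N'$ with $\norm\omega=\omega(\id_A)=1$ is the composition of $\iota$ with a state of $A'$. By the Vidav--Palmer theorem, $\N$ is a C$^*$-algebra on $A$.
\end{proof}

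\section{Dual semigroups and characterisations of Fourier algebras}
\label{isometries}

\noindent The following notion comes from \cite[\S5]{LP}, where it is adapted from \cite{Walter}.

\begin{definition}
A \emph{dual semigroup} of a Banach algebra $A$ is a semigroup of isometric automorphisms $T$ of $A$, each of which satisfies
\[
	\norm{f-\ee^{\ii\theta}Tf}^2+\norm{f+\ee^{\ii\theta}Tf}^2\le4\norm f^2\qquad(f\in A,\ \theta\in\mathbb R)\,.
\]
It acts on $\sigma(A)$ through the transposes $T'$.
\end{definition}

We need only the case $\theta=0$. Testing the inequality in irreducible representations, and the resulting left--right alternative, go back to Walter \cite[Theorem 2]{Walter}; see also \cite[Lemma 5.3]{LP}. The saving comes from applying the alternative to a whole orbit at once, so that the individual isometries never have to be identified.

\begin{lemma}\label{hilbert}
Let $M$ be a unital C$^*$-algebra, and let $Y$ be a set of extreme points of the unit ball of $M'$ such that
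\[
	\norm{f+g}^2+\norm{f-g}^2\le4\qquad(f,g\in Y)\,.
\]
Then the closed span of $Y$ is a Hilbert space in the norm of $M'$, and $Y$ contains at most one state.
\end{lemma}
\begin{proof}
Let $f=v\cdot\abs f$, with $v\in M''$, be the polar decomposition of $f\in Y$ \cite[\S III.4]{Takesaki}. If $\abs f$ is the mean of two states $p,q$, then $v\cdot p=f$ by extremality, and so $p=v^*v\cdot p=\abs f$. Thus $\abs f$ is pure. Consequently $f=\tr(\pi(\cdot)a_f)$ for an irreducible representation $\pi$ and a rank-one operator $a_f$.

We use two standard consequences of Kaplansky's density theorem. First, if $f,g$ come from inequivalent irreducible representations, then $\norm{f\pm g}=\norm f+\norm g$. The hypothesis excludes this, so a single $\pi$ serves for all of $Y$. Second, for $a$ of finite rank, the norm of $\tr(\pi(\cdot)a)$ is the trace norm $\norm a_1$.

The trace norm dominates the Hilbert--Schmidt norm, with equality exactly for operators of rank at most one. For $f,g\in Y$, the parallelogram law gives
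\[
	4=\norm{a_f+a_g}_2^2+\norm{a_f-a_g}_2^2\le\norm{a_f+a_g}_1^2+\norm{a_f-a_g}_1^2\le4\,.
\]
So $a_f+a_g$ has rank at most one, which means that $a_f$ and $a_g$ have the same range or the same kernel. If $f$ and $g$ are states, then $a_f$ and $a_g$ are orthogonal projections, and hence equal.

Suppose that two of the $a_f$ have different ranges. They then have a common kernel. Any third differs in range from one of them, and so has that kernel too. Thus all the $a_f$ have the same range, or all have the same kernel. In either case their span consists of operators of rank at most one, on which the trace norm is the Hilbert--Schmidt norm.
\end{proof}

\begin{theorem}\label{dual}
Let $A$ be a commutative semisimple Tauberian $F$-algebra. If some dual semigroup of $A$ acts transitively on $\sigma(A)$, then there is a locally compact group $G$ with $A\cong A(G)$.
\end{theorem}
\begin{proof}
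Let $G$ be the given semigroup, and let $E$ be the set of extreme points of the unit ball of $A''$. For $T\in G$, the isometry $T''$ permutes $E$. By Goldstine's theorem and the weak$^*$ lower semicontinuity of the norm,
\begin{equation}\label{bidual}
	\norm{f+T''f}^2+\norm{f-T''f}^2\le4\qquad(f\in E,\ T\in G)\,.
\end{equation}

Suppose that $T\in G$ and $T'1=1$. For each pure state $f$ of $A'$, both $f$ and $T''f$ are states in $E$, so they coincide by Lemma \ref{hilbert}. Pure states separate the points of $A'$, and hence $T=\id_A$. Now, given $S\in G$, transitivity provides $T\in G$ with $(ST)'1=T'S'1=1$, so that $T=S^{-1}$. Thus $G$ is a group, acting transitively on $\sigma(A)$ with trivial stabiliser at $1$. This is condition (i) of Proposition \ref{core}.

Since $G$ is a group, \eqref{bidual} shows that Lemma \ref{hilbert} applies to the orbit $\set{T''f\colon T\in G}$ of any $f\in E$. The closed span $\Hcal_f$ of this orbit is therefore a Hilbert space, on which $G$ acts by unitaries. For $S$ in the closed span $\N$ of $G$, set $\rho(S):=\bigoplus_{f\in E}S''|_{\Hcal_f}$. By the Kre\u{\i}n--Milman theorem $E$ is norming for $A'$, and so
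\[
	\norm S=\norm{S'}=\sup_{f\in E}\norm{S''f}\le\norm{\rho(S)}\le\norm S\,.
\]
Hence $\rho$ is an isometric algebra isomorphism of $\N$ onto the closed span of a group of unitaries, which is a C$^*$-algebra. This is condition (ii) of Proposition \ref{core}.
\end{proof}

\section{Further remarks and an open problem}

\noindent As in \cite{LP}, the conditions of Theorems \ref{main} and \ref{dual} are also necessary. Indeed, $A(G)$ is a Tauberian $F$-algebra with spectrum $G$ \cite{Eymard}, and $\sum\alpha_iL_{s_i}$ is the module action of $\sum\alpha_i\lambda(s_i)\in\VN(G)$. The left translations form a transitive dual semigroup: write $f=\inner{\lambda(\cdot)\xi}{\zeta}$ with $\norm f=\norm\xi\norm\zeta$, and apply the parallelogram law to $\zeta$ and $\ee^{-\ii\theta}\lambda(s^{-1})\zeta$.

In Corollaries 4.5 and 4.6 and Theorem 6.6 of \cite{LP}, the hypothesis on real elements serves only to invoke \cite[Theorem 4.1]{LP}. By Theorem \ref{main}, it can be deleted from these statements as well. They include the characterisations by Hopf--von Neumann algebras and by noncommutative $L'$-inducing characters.

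The Tauberian hypothesis, by contrast, is used throughout our proof of Theorem \ref{whole}, and we do not know whether it is needed.

\begin{problem}
Does Theorem \ref{whole} remain true if $A$ is not assumed to be Tauberian?
\end{problem}

It does for abelian groups, by a theorem of Taylor \cite{Taylor}, and for groups with compact identity component \cite[Corollary 3.7]{LP}.

\end{document}
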